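\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\code}{{\sf code}}
\newcommand{\tab}{{\sf tab}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\CE}{\textsc{Clustering Explanation}\xspace}

\title{How Well Can the Best Explanation of a Clustering\\ Be Approximated?}
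\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CE, introduced by Bandyapadhyay, Fomin, Golovach, Lochet, Purohit, and Simonov [AAAI 2022], we are given a partition of $n$ points of $\mathbb{R}^d$ into $k$ clusters, and we look for a threshold tree with one leaf per cluster that misplaces as few points as possible. Bandyapadhyay et al.\ gave a polynomial-time $(k-1)$-approximation and asked whether the factor can be lowered, for instance to $\log k$.

We determine the approximability of the problem. (1) For every $t$, a $\lceil (k-1)/t\rceil$-approximation can be computed in time $(nd)^{\Oh(t)}$. (2) For every $\varepsilon>0$, it is NP-hard to tell whether $n^{\varepsilon}$ misplaced points suffice or $n^{1-\varepsilon}$ are necessary. In particular, the factor $k^{1-\varepsilon}$ is NP-hard to achieve. (3) Under the randomized Gap Exponential Time Hypothesis, the factor $k/t$ requires time $(nd)^{\Omega(t)}$, for all $t$ between a constant and $k$. Under this hypothesis, therefore, the algorithm is optimal up to a constant factor in the exponent, and no $o(k)$-approximation runs in polynomial time, or even in time $f(k)\cdot(nd)^{\Oh(1)}$.
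\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering is easier to trust when one can say in a few words why each point belongs to its cluster. Moshkovitz, Dasgupta, Rashtchian, and Frost~\cite{MDRF20} made this requirement precise by means of \emph{threshold trees}. Every nonleaf node of such a tree compares one coordinate of a point with a number, and the $k$ leaves are the clusters. Much of the subsequent work measures the quality of a tree by its $k$-median or $k$-means cost. For $k$-median this question is well understood. Gupta, Pittu, Svensson, and Yuan~\cite{GPSY23} showed that the worst-case loss caused by using a tree is $(1+o(1))\ln k$. Strengthening the APX-hardness proved by Laber~\cite{Laber22}, they also showed that the best tree is NP-hard to approximate within $(\frac12-o(1))\ln k$.

Often, however, the clustering has already been computed, and the tree is only supposed to describe it. For this situation, Bandyapadhyay, Fomin, Golovach, Lochet, Purohit, and Simonov~\cite{BFGLPS22} introduced \CE. Here the goal is to discard as few points (\emph{outliers}) as possible so that a threshold tree with $k$ leaves reproduces the given clusters on the remaining points. They obtained a greedy $(k-1)$-approximation, an exact algorithm for small dimension, and a data reduction procedure. By a reduction from \textsc{Hitting Set}, they also excluded any $F(s)$-approximation in time $f(s)(nd)^{o(s)}$ under the Exponential Time Hypothesis, where $s$ is the number of outliers. That reduction spends one cluster per set, so it also transfers the logarithmic NP-hardness of \textsc{Hitting Set}~\cite{DS14}. This leaves the best polynomial-time factor anywhere between $\Omega(\log k)$ and $k-1$. The first open problem in~\cite{BFGLPS22} is whether $k-1$ can be improved, for example to $\log k$. We are not aware of any later progress on either bound.

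\medskip\noindent\textbf{Our contributions.}
We show that the factor $k-1$ can be divided by any constant and, under a standard hypothesis, by nothing more.

In Section~\ref{sec:alg} we give, for every integer $t\geq1$, a $\lceil (k-1)/t\rceil$-approximation that runs in time $(4nd)^t\cdot(nd)^{\Oh(1)}$ (Theorem~\ref{thm:alg}). It is a simple extension of the greedy algorithm of~\cite{BFGLPS22} that chooses $t$ cuts at a time.

The main work lies in the lower bounds, which appear in Section~\ref{sec:hard}. We first prove that for every $\varepsilon\in(0,\frac12)$ it is NP-hard to distinguish clusterings that can be explained with $n^\varepsilon$ outliers from those that need $(n+d)^{1-\varepsilon}$ outliers (Theorem~\ref{thm:np}). Since $k\leq n$, there is no polynomial-time $k^{1-\varepsilon}$-approximation unless $\mathrm{P}=\mathrm{NP}$. In particular, the factor $\log k$ is out of reach. The exponent $1-\varepsilon$ is as much as one can expect from NP-hardness. Indeed, our algorithm achieves any factor of the form $k^{1-o(1)}$ in time $2^{(nd)^{o(1)}}$.

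We then close the remaining gap under the randomized Gap Exponential Time Hypothesis (Gap-ETH). We prove that for all $k\geq t\geq t_0$, where $t_0$ is an absolute constant, the factor $k/t$ requires time $(nd)^{\Omega(t)}$ (Theorem~\ref{thm:gap}). Thus a $\rho$-approximation takes time $(nd)^{\Theta(k/\rho)}$ throughout the range $1\leq\rho\leq k/t_0$. It follows that no $o(k)$-approximation runs in time $f(k)\cdot(nd)^{\Oh(1)}$. Both lower bounds hold for points with coordinates in $\{0,1\}$. Table~\ref{table:results} collects the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Known from~\cite{BFGLPS22}} & \textbf{This paper}\\
\hline
Algorithms & $k-1$ in polynomial time & $\lceil (k-1)/t\rceil$ in time $(nd)^{\Oh(t)}$\\
\hline
NP-hard factors & $\Omega(\log k)$, using~\cite{DS14} & $k^{1-\varepsilon}$, and even $(n+d)^{1-\varepsilon}$\\
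\hline
Under Gap-ETH & & $k/t$ requires time $(nd)^{\Omega(t)}$\\
\hline
\end{tabular}
\caption{Approximation factors for \CE.}
\label{table:results}
\end{table}

Both lower bounds start from the observation that cutting off one cluster can make other cuts harmless. A threshold tree can therefore be forced to evaluate a monotone circuit, with the outliers playing the role of the true inputs. This links \CE to \textsc{Minimum Monotone Satisfying Assignment}, introduced by Alekhnovich, Buss, Moran, and Pitassi~\cite{ABMP01}. For that problem, Dinur and Safra~\cite{DS04} proved NP-hardness of the factor $2^{\log^{1-o(1)}N}$, where $N$ is the size of the circuit. Umans~\cite{Umans99} used dispersers to obtain polynomial factors for circuits that compute monotone functions but may contain negations. Guruswami, Lin, Ren, and Zheng~\cite{GLRZ26} give a recent account of the area. These results do not suffice here, because we need a polynomial gap and cannot simulate negations. Our main step towards Theorem~\ref{thm:np} is a small circuit \emph{without negations} that performs list recovery for the expanders of Guruswami, Umans, and Vadhan~\cite{GUV09}. As a by-product, we get NP-hardness of the factor $N^{1-\varepsilon}$ for monotone circuits (Corollary~\ref{cor:mmsa}). Two ingredients of this proof are borrowed. Taking a conjunction over hash functions of a disjunction over buckets is a device of Marx~\cite{Marx13}, and amplifying a gap by composing a circuit with itself goes back to~\cite{ABMP01,AR08}.

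For Theorem~\ref{thm:gap}, we group the clauses of a formula into a few large sets, as is common in reductions from Gap-ETH~\cite{CCKLMNT20,DM18}. To get a gap that is linear in $k$, we show that a small set of outliers is a short piece of advice with which two provers win a repeated game. Raz's parallel repetition theorem~\cite{Raz98} and a union bound then show that such advice is unlikely to exist.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\ldots,q\}$. Collections of points may contain several copies of a vector, and the copies count as different points.

\paragraph{Threshold trees.}
A \emph{threshold tree} is a rooted tree in which every nonleaf node has a left child, a right child, and a \emph{cut} $(i,\theta)\in[d]\times\mathbb{R}$. A point $\bfx$ starts at the root. At a node with cut $(i,\theta)$, it moves left if $\bfx[i]\leq\theta$ and right otherwise, until it arrives at a leaf. For a fixed collection of $n$ points, we may assume that $\theta$ is the $i$-th coordinate of one of the points. (A threshold below all the points can be replaced by the largest coordinate if the two subtrees are swapped.) Hence only $(4nd)^p$ trees with $p$ nonleaf nodes need to be considered.

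\paragraph{Explanations.}
Let $\calc=\{\bfC_1,\ldots,\bfC_k\}$ be a partition of $n$ points of $\mathbb{R}^d$ into nonempty clusters. An \emph{explanation} of $\calc$ is a threshold tree with $k$ leaves together with a bijection between the clusters and the leaves. A point is an \emph{outlier} of the explanation if it does not arrive at the leaf of its own cluster. As in~\cite{BFGLPS22}, all points of a cluster may be outliers. We denote the minimum number of outliers by $\OPT(\calc)$. This is the minimum number of points whose deletion makes $\calc$ explainable in the sense of~\cite{BFGLPS22}. A \emph{$\rho$-approximation} for \CE returns an explanation with at most $\rho\cdot\OPT(\calc)$ outliers.

\paragraph{Monotone circuits.}
A \emph{monotone circuit} consists of AND gates, OR gates, and constants. We identify a set of inputs with its indicator vector, and we say that the circuit \emph{accepts} the set if it outputs $1$.

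\paragraph{Gap-ETH.}
We use the hypothesis of Dinur~\cite{Dinur16} and of Manurangsi and Raghavendra~\cite{MR17} in its randomized form (see~\cite{CCKLMNT20}). It states that there are constants $\delta,\eta>0$ such that no randomized algorithm with running time $\Oh(2^{\delta m})$ and error probability at most $1/3$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates at least $\eta m$ clauses. The usual formulation, in terms of the number of variables and for formulas with linearly many clauses, implies this one after rescaling $\delta$.

\section{A $\lceil (k-1)/t\rceil$-Approximation}\label{sec:alg}

Fix an instance $\calc=\{\bfC_1,\ldots,\bfC_k\}$. For a nonempty $I\subseteq[k]$, let $\OPT(I)$ be the optimum for the clustering $\{\bfC_j\mid j\in I\}$.

\begin{observation}\label{obs:super}
If $I_1,\ldots,I_q$ are disjoint nonempty subsets of $I$, then $\sum_{a=1}^q\OPT(I_a)\leq\OPT(I)$.
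\end{observation}

Indeed, take an optimal explanation for $I$, delete all subtrees that contain no leaf of a cluster from $I_a$, and suppress the nodes that are left with one child. The result is an explanation for $I_a$ with no new outliers. Different sets $I_a$ involve disjoint collections of points, so the bound follows.

A \emph{$p$-split} of $I$ is a threshold tree with $p$ nonleaf nodes together with a surjective map $\pi$ from $I$ to its $p+1$ leaves. Its \emph{cost} is the sum, over $j\in I$, of the number of points of $\bfC_j$ that do not arrive at $\pi(j)$.

\begin{lemma}\label{lem:split}
For $1\leq p<|I|$, a $p$-split of $I$ of cost at most $\OPT(I)$ can be found in time $(4nd)^p\cdot(nd)^{\Oh(1)}$.
\end{lemma}

We postpone the proof and first derive the algorithm.

\paragraph{The Algorithm.}
We construct an explanation for $I$ recursively, starting with $I=[k]$. If $|I|=1$, we return a single leaf. Otherwise we apply Lemma~\ref{lem:split} with $p=\min\{t,|I|-1\}$. The preimages of the leaves under $\pi$ partition $I$ into nonempty sets $I_1,\ldots,I_{p+1}$. We replace each leaf by the explanation that is computed recursively for its set. There are fewer than $2k$ calls in total.

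We show by induction that the number of outliers is at most $\lceil(|I|-1)/t\rceil\cdot\OPT(I)$. This is clear for $|I|=1$. For $|I|\geq2$, every outlier is either counted in the cost of the split or is an outlier of one of the recursive explanations. Each $I_a$ is a singleton or has at most $|I|-t$ elements, and in both cases $\lceil(|I_a|-1)/t\rceil\leq\lceil(|I|-1)/t\rceil-1$. By Observation~\ref{obs:super}, the number of outliers is at most
\[
\OPT(I)+\Big(\Big\lceil\frac{|I|-1}{t}\Big\rceil-1\Big)\sum_{a=1}^{p+1}\OPT(I_a)\leq\Big\lceil\frac{|I|-1}{t}\Big\rceil\cdot\OPT(I).
\]

\begin{theorem}\label{thm:alg}
For every integer $t\geq1$, \CE has a $\lceil(k-1)/t\rceil$-approximation with running time $(4nd)^t\cdot(nd)^{\Oh(1)}$.
\end{theorem}

Setting $t=\lceil k/\lfloor\rho\rfloor\rceil$ gives the following form of the trade-off.

\begin{corollary}\label{cor:alg}
For $1\leq\rho\leq k$, a $\rho$-approximation can be computed in time $(nd)^{\Oh(k/\rho)}$.
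\end{corollary}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
An optimal explanation for $I$ has $|I|-1\geq p$ nonleaf nodes. Keep the first $p$ of them in breadth-first order, together with their children. Let $\pi(j)$ be the leaf of the truncated tree that lies on the path from the root to the leaf of $\bfC_j$. Then $\pi$ is surjective, and every point of $\bfC_j$ that misses $\pi(j)$ is an outlier. So there is a $p$-split of cost at most $\OPT(I)$.

To find a cheapest $p$-split, we try all of the at most $(4nd)^p$ trees. For a fixed tree, let $c(j,v)$ be the number of points of $\bfC_j$ that do not arrive at the leaf $v$, and let $c(j)=\min_v c(j,v)$. A cheapest surjection assigns distinct indices $j_v\in I$ to the leaves $v$ and sends every other index to its cheapest leaf. Its cost is $\sum_{j\in I}c(j)+\sum_v\big(c(j_v,v)-c(j_v)\big)$. Minimizing the second sum is a minimum-weight bipartite matching problem.
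\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\subsection{From derivations to clusterings}

Both reductions pass through the same intermediate problem. A \emph{system} $\Phi$ consists of
\begin{itemize}
\item a finite set of \emph{nodes}, divided into \emph{inputs} and \emph{gates}, with positive integer weights $w(\cdot)$;
\item a distinguished gate $o$, called the \emph{target}; and
\item a nonempty set of \emph{rules} $g\leftarrow P$, where $g$ is a gate and $P$ is a set of nodes with $g\notin P$.
\end{itemize}
For a set $S$ of nodes, let $\cl(S)$ be the smallest superset of $S$ that contains $g$ whenever it contains $P$ for some rule $g\leftarrow P$. We call $S$ \emph{generating} if $o\in\cl(S)$. A generating set is allowed to contain gates. The total weight of all nodes is denoted by $w(\Phi)$.

A monotone circuit with weights on its nodes is a system whose target is the output gate. An AND gate has one rule, an OR gate has one rule per incoming wire, the constant $1$ has a rule with $P=\emptyset$, and the constant $0$ has no rule. A set of inputs is then generating exactly when the circuit accepts it.

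The next lemma extends the \textsc{Hitting Set} gadget of~\cite{BFGLPS22}. Each gate becomes a cluster, and each rule $g\leftarrow P$ becomes a coordinate along which the cluster of $g$ can be cut off. This cut is obstructed by points that represent the nodes of $P$, unless those points have been discarded or cut off earlier. All inputs share one cluster, which will be essential in Section~\ref{sec:gap}.

\begin{lemma}\label{lem:gadget}
Given a system $\Phi$ with $G$ gates and $R$ rules, one can construct in time $(w(\Phi)+R)^{\Oh(1)}$ a clustering $\calc$ of $n$ points of $\{0,1\}^d$ with $k=G+1$ clusters, $w(\Phi)\leq n\leq3w(\Phi)$, and $d\leq G+R$, such that
\begin{itemize}
\item[(i)] $\OPT(\calc)\leq w(S)$ for every generating set $S$ that consists of inputs, and
\item[(ii)] there is a generating set of weight at most $\OPT(\calc)$.
\end{itemize}
\end{lemma}

\begin{proof}
First we add the rule $g\leftarrow\{o\}$ for every gate $g\neq o$. The new rules apply only after $o$ has been obtained, so the generating sets do not change. The closure of a generating set now contains all gates.

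We use one coordinate for each rule. We define a binary vector $\bfa_u$ for every node $u$ and a binary vector $\bfb_u$ for every gate $u$. For the rule $e=(g\leftarrow P)$, set
\[
\bfa_u[e]=1\iff u\in P\cup\{g\},\qquad\qquad\bfb_u[e]=1\iff u=g.
\]
Let $\bfA_u$ and $\bfB_u$ consist of $w(u)$ copies of $\bfa_u$ and $\bfb_u$, respectively, and let $\bfZ$ consist of $w(o)$ copies of the zero vector. The clusters are
\[
\bfC_g=\bfA_g\cup\bfB_g\ \text{ for every gate }g,\qquad\text{and}\qquad\bfC_0=\bfZ\cup\bigcup_{u\text{ an input}}\bfA_u.
\]
The bounds on $k$, $n$, $d$, and the running time are immediate.

To prove (i), let $S$ be a generating set of inputs. Order the gates as $g_1,\ldots,g_G$ so that for each $i$ there is a rule $e_i=(g_i\leftarrow P_i)$ with $P_i\subseteq S\cup\{g_1,\ldots,g_{i-1}\}$. Take the tree whose leftmost path carries the cuts $(e_1,0),\ldots,(e_G,0)$ in this order. The right child of the $i$-th node is the leaf of $\bfC_{g_i}$, and the leftmost leaf belongs to $\bfC_0$. A point of $\bfC_{g_i}$ has zeros in the coordinates $e_1,\ldots,e_{i-1}$ and a one in $e_i$, so it is not an outlier. A point of $\bfC_0\setminus\bigcup_{u\in S}\bfA_u$ has zeros in all of $e_1,\ldots,e_G$, so it is not an outlier either. At most $w(S)$ points remain.

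To prove (ii), let $\bfW$ be the collection of outliers of an optimal explanation. If $|\bfW|\geq w(o)$, then $\{o\}$ is the required set. Otherwise some point of $\bfZ$ is not an outlier, so the path $\Pi$ taken by the zero vector ends at the leaf of $\bfC_0$. Let $S$ consist of the nodes $u$ with $\bfA_u\subseteq\bfW$ and the gates $u$ with $\bfB_u\subseteq\bfW$. Then $w(S)\leq|\bfW|$. For an input $u\notin S$, the vector $\bfa_u$ follows $\Pi$ to its end. For a gate $u\notin S$, both $\bfa_u$ and $\bfb_u$ arrive at the leaf of $\bfC_u$, so they leave $\Pi$ at the same node, which we call $v(u)$.

We show that every gate $g\notin S$ is in $\cl(S)$, by induction on the depth of $v(g)$. The cut $(e,\theta)$ at $v(g)$ separates $\bfb_g$ from the zero vector. Hence $0\leq\theta<1$ and $\bfb_g[e]=1$, that is, $e$ is a rule of the form $g\leftarrow P$. Consider any $u\in P\setminus S$. As $\bfa_u[e]=1$, the vector $\bfa_u$ does not follow $\Pi$ beyond $v(g)$. Therefore $u$ is a gate, and $v(u)$ is not deeper than $v(g)$. As $\bfb_u[e]=0$, the vector $\bfb_u$ cannot leave $\Pi$ at $v(g)$. So $v(u)$ lies strictly above $v(g)$, and $u\in\cl(S)$ by induction. Thus $P\subseteq\cl(S)$, which gives $g\in\cl(S)$. In particular, $o\in\cl(S)$.
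\end{proof}

\subsection{NP-hardness}\label{sec:np}

We use the following explicit expanders. For a map $\Gamma\colon[N]\times[D]\to[M]$, we write $\Gamma(x)=\{\Gamma(x,i)\mid i\in[D]\}$ and $\Gamma(S)=\bigcup_{x\in S}\Gamma(x)$.

\begin{theorem}[Guruswami, Umans, and Vadhan~\cite{GUV09}, with error parameter $1/2$]\label{thm:guv}
Fix $\alpha>0$. For all integers $2\leq K\leq N$ there is a map $\Gamma\colon[N]\times[D]\to[M]$, computable in time polynomial in $\log N$, such that $D=\Oh((\log N\log K)^{1+1/\alpha})$, $M\leq D^2K^{1+\alpha}$, and $|\Gamma(S)|\geq DK/2$ for every $S\subseteq[N]$ of size $K$.
\end{theorem}

The idea of the reduction is to encode an assignment by the neighborhoods of its prefixes. By expansion, a small set $Y\subseteq[M]$ encodes only a few prefixes. A circuit can then list these prefixes, one length after another, and test whether one of the full-length strings satisfies the formula. The difficulty is that this must be done without negations. We store the current list in many hash tables, and we merge the strings in each bucket by a bitwise OR. Collisions can only turn zeros into ones, and at least one table has no collisions. A conjunction over all tables therefore gives exact answers.

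\begin{theorem}\label{thm:np}
For every $\varepsilon\in(0,\frac12)$, given a clustering $\calc$ of $n$ points of $\{0,1\}^d$, it is NP-hard to distinguish between
\[
\OPT(\calc)\leq n^{\varepsilon}\qquad\text{and}\qquad\OPT(\calc)\geq(n+d)^{1-\varepsilon}.
\]
Consequently, unless $\mathrm{P}=\mathrm{NP}$, there is no $\varepsilon>0$ for which \CE has a polynomial-time approximation with factor $(n+d)^{1-\varepsilon}$ or $k^{1-\varepsilon}$.
\end{theorem}

The following lemma creates a gap that is almost as large as the number of inputs of a circuit. The number of gates is a much larger polynomial, and we deal with that afterwards.

\begin{lemma}\label{lem:circuit}
Fix $\alpha\in(0,1)$. Given a 3-CNF formula $\varphi$, one can compute in polynomial time an integer $L\geq|\varphi|$ and a monotone circuit $\Phi$ with $M$ inputs, $L\leq M\leq L^{1+2\alpha}$, such that
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then $\Phi$ accepts a set of size at most $L^\alpha$, and
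\item[(ii)] if $\varphi$ is unsatisfiable, then $\Phi$ accepts no set of size less than $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By adding unused variables, we may assume that the number $\nu$ of variables is at least the length $|\varphi|$ of the formula and exceeds any constant that we need. Let
\[
L=\nu^{\lceil(5+4/\alpha)/\alpha\rceil},\qquad K=2L,\qquad N=2^{\nu+1}-1,
\]
and take $\Gamma$ from Theorem~\ref{thm:guv}. For large $\nu$ we have $K\leq N$ and $D\leq\nu^{2+2/\alpha}$, so $\nu D^2\leq L^\alpha$. Hence $M\leq4D^2L^{1+\alpha}\leq L^{1+2\alpha}$. The expansion property gives $M\geq DK/2\geq L$.

We identify a binary string $x_1\cdots x_i$, where $0\leq i\leq\nu$, with the integer in $[N]$ whose binary expansion is $1x_1\cdots x_i$. Appending a bit $b$ to $x$ then yields $2x+b$. The strings of length $\nu$ are the assignments to the variables of $\varphi$. For $Y\subseteq[M]$, define $S_0=\{1\}$ and
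\[
S_{i+1}=\{2x+b\mid x\in S_i,\ b\in\{0,1\},\ \Gamma(2x+b)\subseteq Y\}\qquad\text{for }0\leq i<\nu.
\]
If $|Y|<L$, then $|S_i|\leq K$ for all $i$, because the neighborhoods of any $K$ strings cover at least $L$ elements. We will construct a monotone circuit $\Phi$ with inputs $Y_1,\ldots,Y_M$ such that
\begin{equation}\label{eq:goal}
\text{for }|Y|<L,\quad\Phi\text{ accepts }Y\iff S_\nu\text{ contains a satisfying assignment of }\varphi.
\end{equation}
Property (ii) follows directly from~\eqref{eq:goal}. For (i), let $Y$ be the union of the sets $\Gamma(x)$ over the $\nu$ nonempty prefixes $x$ of a satisfying assignment. Then $|Y|\leq\nu D\leq L^\alpha<L$, and $S_\nu$ contains the assignment.

We now describe how sets are stored. Write each $x\in[N]$ with $\nu+1$ bits. Let $\code(x)$ be the binary vector, indexed by the pairs $(j,b)\in[\nu+1]\times\{0,1\}$, that has a one at $(j,b)$ exactly when the $j$-th bit of $x$ equals $b$. For $S\subseteq[N]$, let $\code(S)$ be the bitwise OR of the vectors $\code(x)$ with $x\in S$; for $S=\emptyset$ it is the zero vector. Let $\mathcal{P}$ be the set of the first $(\nu+1)K^2$ primes. These primes are bounded by a polynomial in $\nu$. For $p\in\mathcal{P}$ and $0\leq z<p$, put $S^{p,z}=\{x\in S\mid x\equiv z\pmod p\}$. The \emph{table} $\tab(S)$ is the list of all the vectors $\code(S^{p,z})$. It has polynomially many bits.

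Call a predicate $\psi(x,Y)$ \emph{admissible} if it is given as a monotone circuit whose inputs are the bits $Y_u$ and the outputs of arbitrary Boolean circuits in the bits of $x$. By De Morgan's laws, at the price of a constant factor in size, we can move all negations to the bits of $x$. Replacing the two literals of the $j$-th bit by new variables $y_{j,1}$ and $y_{j,0}$, and taking the conjunction with $y_{1,0}\vee y_{1,1}$, we obtain a monotone circuit $\psi^+(y,Y)$ with
\[
\psi^+(\code(x),Y)=\psi(x,Y)\qquad\text{and}\qquad\psi^+(\mathbf{0},Y)=0.
\]

\begin{claim}\label{cl:hash}
If $\psi$ is admissible and $S\subseteq[N]$ has at most $K$ elements, then for every $Y$,
\begin{equation}\label{eq:hash}
\bigvee_{x\in S}\psi(x,Y)=\bigwedge_{p\in\mathcal{P}}\ \bigvee_{z=0}^{p-1}\psi^+\big(\code(S^{p,z}),Y\big).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hash}]
Suppose that $\psi(x,Y)=1$ for some $x\in S$. For each $p$, let $z$ be the residue of $x$ modulo $p$. Then $\code(S^{p,z})\geq\code(x)$ in every position, so $\psi^+(\code(S^{p,z}),Y)=1$ by monotonicity.

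For the converse we use the standard argument for hashing modulo primes~\cite{FKS84}. The product of all positive differences of elements of $S$ is less than $2^{(\nu+1)K^2}$, so some $p\in\mathcal{P}$ does not divide it. For this $p$, each $S^{p,z}$ has at most one element. If the right-hand side of~\eqref{eq:hash} is $1$, then $\psi^+(\code(S^{p,z}),Y)=1$ for some $z$. Since $\psi^+(\mathbf{0},Y)=0$, the set $S^{p,z}$ is nonempty. Its only element $x$ satisfies $\psi(x,Y)=1$.
\end{proof}

The right-hand side of~\eqref{eq:hash} is a monotone circuit in $\tab(S)$ and $Y$. Now, the bit $(j,b)$ of $\code(S_{i+1}^{p,z})$ equals $\bigvee_{x\in S_i}\psi(x,Y)$, where
\[
\psi(x,Y)=\bigvee_{x'\in\{2x,\,2x+1\}}\Big(\big[x'\equiv z\ (\mathrm{mod}\ p)\text{ and bit $j$ of $x'$ is }b\big]\wedge\bigwedge_{u\in[M]}\big([u\notin\Gamma(x')]\vee Y_u\big)\Big).
\]
Square brackets denote truth values; we set them to $0$ for $x\geq2^\nu$, a case that does not occur. The bracketed conditions are polynomial-time computable functions of $x$. Hence $\psi$ is admissible, and its circuit can be built in polynomial time.

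Applying Claim~\ref{cl:hash} to every bit, we obtain a monotone circuit of polynomial size that computes $\tab(S_{i+1})$ from $\tab(S_i)$ and $Y$ whenever $|S_i|\leq K$. We start with the constant $\tab(S_0)$ and stack $\nu$ such circuits. On top of them we put the circuit~\eqref{eq:hash} for the admissible predicate ``$x$ satisfies $\varphi$'', applied to $\tab(S_\nu)$. The resulting circuit $\Phi$ has polynomial size and satisfies~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We reduce from \textsc{3-SAT}. Let $\alpha=\varepsilon/3$, and apply Lemma~\ref{lem:circuit} to the given formula $\varphi$. Let $G$ and $R$ be the numbers of gates and rules of $\Phi$. There is a constant $c$, depending only on $\alpha$, such that $G+R$ plus the number of wires is at most $L^c$. Let $h=\lceil(c+1)/\alpha\rceil$. We may assume that $\varphi$ is long enough to have $L\geq7h$.

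We define systems $\Phi_1,\ldots,\Phi_h$. The system $\Phi_1$ is $\Phi$ with inputs of weight $1$ and gates of weight $L$. To obtain $\Phi_{j}$ for $j\geq2$, take a \emph{top} copy of $\Phi$ with gates of weight $L^{j}$, and replace each of its $M$ inputs by the target of a separate copy of $\Phi_{j-1}$.

\begin{claim}\label{cl:compose}
If $\varphi$ is satisfiable, then $\Phi_j$ has a generating set of at most $L^{\alpha j}$ inputs. If $\varphi$ is unsatisfiable, then every generating set of $\Phi_j$ has weight at least $L^j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:compose}]
For $j=1$ this follows from Lemma~\ref{lem:circuit}, since a set that contains a gate has weight at least $L$. Let $j\geq2$. If $\varphi$ is satisfiable, choose a set of size at most $L^\alpha$ accepted by $\Phi$, and use the induction hypothesis in each of the corresponding copies of $\Phi_{j-1}$.

Suppose that $\varphi$ is unsatisfiable and $S$ is generating. If $S$ contains a top gate, then $w(S)\geq L^j$. Otherwise, the copies of $\Phi_{j-1}$ whose targets are in $\cl(S)$ correspond to a set accepted by $\Phi$, so there are at least $L$ of them. The rules for the gates of a copy involve only nodes of that copy. Hence $S$ contains a generating set of each of these copies, and $w(S)\geq L\cdot L^{j-1}$.
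\end{proof}

The system $\Phi_h$ has $M^h$ inputs, and for each $j\in[h]$ it contains $M^{h-j}$ copies of $\Phi$ with gates of weight $L^j\leq M^j$. So $M^h\leq w(\Phi_h)\leq(hG+1)M^h$, and the number of gates and rules is at most $h(G+R)M^h$. Since $h$ is a constant, Lemma~\ref{lem:gadget} turns $\Phi_h$ in polynomial time into a clustering $\calc$ with
\[
L^h\leq n\qquad\text{and}\qquad n+d\leq7hL^cM^h\leq L^{c+1+(1+2\alpha)h}\leq L^{(1+3\alpha)h}.
\]
If $\varphi$ is satisfiable, then $\OPT(\calc)\leq L^{\alpha h}\leq n^\varepsilon$. If it is not, then
\[
\OPT(\calc)\geq L^h\geq(n+d)^{1/(1+3\alpha)}\geq(n+d)^{1-\varepsilon}.
\]
This proves the first statement. The ratio between the two cases is at least $(n+d)^{1-2\varepsilon}$. As $\varepsilon$ is arbitrary and $k\leq n$, the second statement follows.
\end{proof}

If we ignore the weights, $\Phi_h$ is a monotone circuit with at most $L^{(1+3\alpha)h}$ inputs, gates, and wires, and Claim~\ref{cl:compose} gives the gap $L^{(1-\alpha)h}$. Thus we have also proved the following.

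\begin{corollary}\label{cor:mmsa}
For every $\varepsilon\in(0,1)$, the minimum size of a set accepted by a monotone circuit with $N$ inputs, gates, and wires is NP-hard to approximate within $N^{1-\varepsilon}$.
\end{corollary}

\subsection{A tight lower bound under Gap-ETH}\label{sec:gap}

In a \emph{two-prover game}, a referee draws a pair of questions from a known distribution and sends one question to each prover. The provers answer without communicating, and they win if the questions and answers satisfy a given predicate. The \emph{value} is the largest winning probability over all deterministic strategies. In the \emph{$\ell$-fold repetition}, $\ell$ pairs are drawn independently, each prover sees all $\ell$ of its own questions, and the provers must win on every pair.

\begin{theorem}[Raz~\cite{Raz98}]\label{thm:raz}
For every $\eta'>0$ there is $\beta\in(0,1]$ with the following property. If a game has value at most $1-\eta'$ and each prover has at most $7$ possible answers, then for every $\ell\geq1$ the $\ell$-fold repetition has value at most $2^{-\beta\ell}$.
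\end{theorem}

We apply this theorem to the \emph{clause--variable game} of a 3-CNF formula $\varphi$. The referee draws a uniformly random clause and a uniformly random variable of this clause. We refer to clauses and variables as \emph{items} of two \emph{kinds}. A \emph{label} of a clause is one of its at most seven satisfying assignments, and a label of a variable is a truth value. The labels of each item are numbered by elements of $[7]$. Each prover answers with the number of a label of its item, and the provers win if both labels exist and agree on the variable. A strategy of the variable prover amounts to an assignment. So if every assignment violates an $\eta$-fraction of the clauses, the value is at most $1-\eta/3$.

Informally, the reduction samples the questions of a repeated game and arranges them in $k-2$ rows, with one gate per row. A gate is derived by paying for labels that win its row. Labels are paid for in large blocks, and a labeled block can be used by all rows that contain it. A satisfying assignment allows us to pay for every item just once. Conversely, any cheap solution has a short description, and each prover can decode its answers from this description by looking only at its own questions.

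\begin{theorem}\label{thm:gap}
Assuming Gap-ETH, there are constants $\gamma>0$ and $t_0$ such that the following holds for all integers $k\geq t\geq t_0$. No algorithm, deterministic or randomized, computes a $(k/t)$-approximation for \CE on instances with $k$ clusters in time $\Oh((nd)^{\gamma t})$. This holds even for binary points, and even if the constant hidden in the $\Oh$-notation depends on $k$.
\end{theorem}

\begin{proof}
Let $\delta$ and $\eta$ be the constants of Gap-ETH, and let $\beta$ be given by Theorem~\ref{thm:raz} for $\eta'=\eta/3$. We fix $\gamma$ and $t_0\geq4$ at the end of the proof. Let $k\geq t\geq t_0$ be constants, and let $\varphi$ be a 3-CNF formula with $m$ clauses. After unused variables are removed, it has at most $4m$ items. Set
\[
q=k-2,\qquad r=\Big\lceil\frac{32m}{\beta t}\Big\rceil,\qquad\ell=qr,\qquad L=\Big\lfloor\frac{\beta\ell}{4}\Big\rfloor.
\]
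Draw $\ell$ question pairs of the clause--variable game independently, and divide them into $q$ \emph{rows} of $r$ consecutive pairs. The \emph{signature} of an item is the set of all $j\in[q]$ such that the item occurs in row $j$. A \emph{block} is a nonempty set consisting of all items of one kind with one given nonempty signature. There are at most $2^{q+1}$ blocks, each with at most $r$ items. The items occurring in row $j$ are partitioned by the blocks whose signature contains $j$; we call these the blocks \emph{of} row $j$.

We construct the following system $\Phi$.
\begin{itemize}
\item For every block $F$ and every labeling $\mu$ of the items of $F$, there is an input $(F,\mu)$ of weight $|F|$.
\item The gates are $g_1,\ldots,g_q$ and the target $o$. Each has weight $\ell$.
\item For every $j\in[q]$ and every labeling $\lambda$ of the items of row $j$ that wins on all $r$ pairs of this row, there is the rule
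\[
g_j\leftarrow\{(F,\lambda|_F)\mid F\text{ is a block of row }j\}.
\]
\item Finally, there is the rule $o\leftarrow\{g_1,\ldots,g_q\}$.
\end{itemize}
Let $\calc$ be the clustering obtained from $\Phi$ by Lemma~\ref{lem:gadget}. It has exactly $q+2=k$ clusters. A winning labeling of a row is determined by the labels of its clauses, so there are at most $q7^r+1$ rules. The total weight is at most $2^{q+1}r7^r+(q+1)\ell$. Hence $n$ and $d$ are both $\Oh_k(8^r)$, where the subscript indicates that the constant may depend on $k$.

Suppose that $\varphi$ is satisfiable. A satisfying assignment gives every item a label, and these labels win on all pairs. Taking the corresponding input for each block, we obtain a generating set of inputs of weight at most $4m$. Thus $\OPT(\calc)\leq4m$ for every outcome of the sampling.

\begin{claim}\label{cl:advice}
Suppose that every assignment violates at least $\eta m$ clauses. Then the probability that $\Phi$ has a generating set of weight at most $L$ is at most $(\ell+1)^{q2^{q+1}}\cdot2^{-\beta\ell/4}$.
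\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:advice}]
Fix an order of the items of $\varphi$. An \emph{advice} consists of a word $z\in[7]^L$ and of an \emph{offset} $\omega(\kappa,J,j)\in\{0,\ldots,L\}$ for every kind $\kappa$, every nonempty $J\subseteq[q]$, and every $j\in J$. The set of advices does not depend on the sample, and its size is at most $7^L(L+1)^{q2^{q+1}}$.

Each advice defines a deterministic strategy for the $\ell$-fold repetition. The prover responsible for kind $\kappa$ sees all sampled items of this kind and their rows. From this information alone it finds their signatures, and hence all blocks of kind $\kappa$. Suppose that it is asked about an item in row $j$, that this item has signature $J$, and that it is the $i$-th item of its block. Then the prover answers with the letter of $z$ at position $\omega(\kappa,J,j)+i$, or with $1$ if this position exceeds $L$. By Theorem~\ref{thm:raz}, the strategy defined by any fixed advice wins with probability at most $2^{-\beta\ell}$.

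Now consider a sample for which $\Phi$ has a generating set $S$ of weight at most $L$. Since $L<\ell$, the set $S$ contains no gate. Therefore, for every row $j$ there is a labeling $\lambda_j$ that wins the row and satisfies $(F,\lambda_j|_F)\in S$ for all blocks $F$ of this row. Write each $(F,\mu)\in S$ as the word of length $|F|$ that lists the labels in the fixed order of the items. Concatenate these words, and pad the result to a word $z$ of length $L$. If $F$ is the block of kind $\kappa$ and signature $J$, and $j\in J$, let $\omega(\kappa,J,j)$ be the number of letters of $z$ that precede the word of $(F,\lambda_j|_F)$. Set the remaining offsets to zero. With this advice, the provers answer the questions of row $j$ according to $\lambda_j$, so they win on all $\ell$ pairs of the sample.

By the union bound over all advices, the probability of such a sample is at most
\[
7^L(L+1)^{q2^{q+1}}\cdot2^{-\beta\ell}\leq(\ell+1)^{q2^{q+1}}\cdot2^{-\beta\ell/4},
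\]
where we used $7^L\leq2^{3L}\leq2^{3\beta\ell/4}$.
\end{proof}

As $k$ and $t$ are fixed, the bound in Claim~\ref{cl:advice} tends to zero when $m$ grows. So if every assignment violates at least $\eta m$ clauses, then by Lemma~\ref{lem:gadget}(ii) and $q\geq k/2$, with probability $1-o(1)$ we have
\[
\OPT(\calc)\geq L+1>\frac{\beta qr}{4}\geq4m\cdot\frac{k}{t}.
\]

Assume that there is a $(k/t)$-approximation with running time $\Oh_k((nd)^{\gamma t})$ and success probability at least $2/3$. We run it on $\calc$ and accept $\varphi$ if it returns an explanation with at most $4mk/t$ outliers. A satisfiable formula is accepted with probability at least $2/3$, and a formula in which every assignment violates at least $\eta m$ clauses is accepted with probability $o(1)$.

It remains to bound the running time. Constructing $\calc$ and counting the outliers takes time $\Oh_k((8^rm)^c)$ for an absolute constant $c$. Since $r\leq32m/(\beta t)+1$, this is $\Oh_k(2^{96cm/(\beta t)}m^c)$. The approximation algorithm takes time $\Oh_k(64^{\gamma tr})=\Oh_k(2^{192\gamma m/\beta})$. With
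\[
\gamma=\frac{\beta\delta}{384}\qquad\text{and}\qquad t_0=\max\Big\{4,\frac{192c}{\beta\delta}\Big\},
\]
the total is $\Oh_k(2^{\delta m/2}m^c)=\Oh(2^{\delta m})$, which contradicts Gap-ETH.
\end{proof}

\begin{corollary}\label{cor:gap}
Assume Gap-ETH, and let $\rho(k)\geq1$ be a function with $\rho(k)=o(k)$. Then there is no function $f$ for which \CE has a $\rho(k)$-approximation with running time $f(k)\cdot(nd)^{o(k/\rho(k))}$. In particular, there is none with running time $f(k)\cdot(nd)^{\Oh(1)}$.
\end{corollary}

\begin{proof}
Fix a large $k$ and let $t=\lfloor k/\rho(k)\rfloor$. Then $t_0\leq t\leq k$ and $\rho(k)\leq k/t$, and the exponent of the running time is at most $\gamma t$. This contradicts Theorem~\ref{thm:gap}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \CE can be approximated in polynomial time within $\lceil\varepsilon k\rceil$ for every $\varepsilon>0$, that the factor $k^{1-\varepsilon}$ is NP-hard to achieve, and that under Gap-ETH a $\rho$-approximation takes time $(nd)^{\Theta(k/\rho)}$. We end with two questions that our proofs leave open.

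The bound that is tight up to constants, Theorem~\ref{thm:gap}, relies on randomized Gap-ETH. Can $o(k)$-approximations be excluded under ETH, or under $\mathrm{FPT}\neq\mathrm{W}[1]$? Our hard instances also have large dimension, and their clusters are not required to be optimal for any geometric objective. Does the problem become easier to approximate when the given clustering is an optimal $k$-means or $k$-median clustering?

\begin{thebibliography}{99}

\bibitem{ABMP01}
M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symbolic Logic}, 66(1):171--191, 2001.

\bibitem{AR08}
M.~Alekhnovich and A.~A. Razborov.
Resolution is not automatizable unless W[P] is tractable.
\emph{SIAM J. Comput.}, 38(4):1347--1363, 2008.

\bibitem{BFGLPS22}
S.~Bandyapadhyay, F.~V. Fomin, P.~A. Golovach, W.~Lochet, N.~Purohit, and K.~Simonov.
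How to find a good explanation for clustering?
In \emph{AAAI}, 2022. arXiv:2112.06580.

\bibitem{CCKLMNT20}
P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan.
From gap-exponential time hypothesis to fixed parameter tractable inapproximability: Clique, dominating set, and more.
\emph{SIAM J. Comput.}, 49(4):772--810, 2020.

\bibitem{Dinur16}
I.~Dinur.
Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover.
ECCC Report TR16-128, 2016.

\bibitem{DM18}
I.~Dinur and P.~Manurangsi.
ETH-hardness of approximating 2-CSPs and directed Steiner network.
In \emph{ITCS}, 2018.

\bibitem{DS04}
I.~Dinur and S.~Safra.
On the hardness of approximating label-cover.
\emph{Inform. Process. Lett.}, 89(5):247--254, 2004.

\bibitem{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, 2014.

\bibitem{FKS84}
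M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{GPSY23}
A.~Gupta, M.~R. Pittu, O.~Svensson, and R.~Yuan.
The price of explainability for clustering.
In \emph{FOCS}, 2023. arXiv:2304.09743.

\bibitem{GLRZ26}
V.~Guruswami, B.~Lin, X.~Ren, and X.~Zheng.
On the approximability of parameterized minimum monotone satisfying assignment.
arXiv:2607.06852, 2026.

\bibitem{GUV09}
V.~Guruswami, C.~Umans, and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{J. ACM}, 56(4), Article 20, 2009.

\bibitem{Laber22}
E.~Laber.
The computational complexity of some explainable clustering problems.
arXiv:2208.09643, 2022.

\bibitem{MR17}
P.~Manurangsi and P.~Raghavendra.
A birthday repetition theorem and complexity of approximating dense CSPs.
In \emph{ICALP}, 2017.

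\bibitem{Marx13}
D.~Marx.
Completely inapproximable monotone and antimonotone parameterized problems.
\emph{J. Comput. System Sci.}, 79(1):144--151, 2013.

\bibitem{MDRF20}
M.~Moshkovitz, S.~Dasgupta, C.~Rashtchian, and N.~Frost.
Explainable $k$-means and $k$-medians clustering.
In \emph{ICML}, 2020.

\bibitem{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem{Umans99}
C.~Umans.
Hardness of approximating $\Sigma_2^p$ minimization problems.
In \emph{FOCS}, 1999.

\end{thebibliography}

\end{document}
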